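# Non-Separability and the Interaction Exponent of Two Directed Polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two directed polymers with hard-core repulsion are started on neighbouring sites of a two-dimensional medium of height $L$ with exponential site disorder. Their joint ground state is compared with the state obtained by freezing the best single line and then adding the best line that avoids it. We prove that the energy difference is of order $L^{1/3}$, typically and in all moments. The effective interaction exponent, previously estimated as $0.39$ and regarded as a new exponent, is therefore exactly $1/3$ in this model. We also prove that the probability of a separable ground state lies between two negative powers of $L$, and that the one-line ground state switches at least $c\log L$ times between the two lines of the joint ground state, with probability tending to one.

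## I. Introduction

A directed polymer in a random medium is the simplest elastic object whose low-temperature behaviour is set by an optimization problem [1]. With one transverse dimension, a ground state of length $L$ wanders over distances $L^{2/3}$ and its energy fluctuates by $L^{1/3}$. For exponential site disorder, that is, for exponential last passage percolation, these exponents are known rigorously [2].

Two repelling lines must compete for the same favourable sites [3,4]. Tang [4] found numerically that the cost of the repulsion scales like the one-line energy fluctuations. Petäjä, Alava and Rieger [5] asked whether the two-line ground state is *separable*, meaning that it can be built one line at a time. Their simulations indicated that the probability of this decays as $L^{-0.15}$ in two dimensions. They also found that the energy lost by the successive construction grows with an exponent $\theta_V=0.39\pm0.03$, which they interpreted as independent of the one-line exponents.

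Much has since been learned about the jointly optimal lines. Their total energy is described by random-matrix laws and the Airy line ensemble [6,7]. Their width and interlacing are understood [8]. Non-crossing probabilities have been studied by replicas [9], and the cost of disjointness has been related to geodesic networks [10]. These results do not determine the energy of a line that must avoid a *frozen* ground state. As far as we know, both questions of Ref. [5] have remained open.

Here we answer them for exponential disorder. The ground state is non-separable with probability $1-O(L^{-c})$, and $\theta_V=1/3$. The main idea is to replace the two lines by a single wall running between them. Near the starting point this wall is itself a directed polymer, in a medium of independent dual weights. A random walk independent of that medium pushes the one-line ground state to either side of the wall, and it has a fresh chance to do so on every length scale.

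Section II defines the model and the exponents. Section III constructs the wall and collects the one-line estimates that we need. The theorem is stated and proved in Section IV, and Section V contains the conclusions.

## II. Two polymers in an exponential medium

The points $(x,t)\in\mathbb Z^2$ with $x+t$ odd are called *sites*, and those with $x+t$ even are called *faces*. We call $t$ the level. A path takes steps $e_\pm=(\pm1,1)$, and $\gamma_t$ denotes the position of the path $\gamma$ at level $t$.

The sites carry independent exponential weights $\omega_u$ of mean one. A *line* is a path of sites that ends anywhere on level $L$. Its weight is the sum of the $\omega_u$ along it, and its energy is minus its weight. Let $F(u)$ be the largest weight of a line from $u$.

The two polymers start at $(-1,0)$ and $(1,0)$ and may not share a site. This is our reading of the "worst-possible" initial condition of Ref. [5]. Let $\pi^-$ and $\pi^+$ be the optimal single lines from these two sites, and let $\pi$ be the heavier one. We compare three energies:

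- $E_1$, the energy of $\pi$;
- $E_1'$, the lowest energy of a line from the other starting site that avoids $\pi$;
- $E_2$, the lowest total energy of a disjoint pair.

A line avoiding $\pi$ always exists, since it can step outwards at every level. All optimizers are almost surely unique.

Following Ref. [5], define the interaction energies and their exponents by

$$
V=E_1+E_1'-E_2\sim L^{\theta_V},\qquad \delta E_2=E_2-2E_1\sim L^{\theta_E}. \tag{1}
$$

Both are non-negative, and $V+\delta E_2=E_1'-E_1$. The ground state is separable when $V=0$, that is, when $\pi$ is one of its two lines.

To describe the geometry, let $N$ be the largest number for which there are levels $t_0<\dots<t_N$ at which $\pi$ lies alternately on the two lines of the joint ground state. A separable ground state has $N=0$.

Throughout, $L$ is large, and $c,C$ are positive absolute constants that may change from line to line.

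## III. Analytical method

Let $T(u,u')$ be the largest weight of a path from $u$ to $u'$, not counting $\omega_{u'}$. The maximizing paths are called geodesics. By uniqueness, two geodesics that are ordered at two levels are ordered in between.

As in min-cost flow optimization, we use potentials and reduced costs. A *potential* is a function on the sites that obeys

$$
\Phi(u)=\omega_u+\max\{\Phi(u+e_+),\Phi(u+e_-)\}.
$$

The function $F$ is a potential below level $L$. The reduced cost of a step from $u$ is

$$
\kappa(u,\pm)=\max\{\Phi(u+e_+),\Phi(u+e_-)\}-\Phi(u+e_\pm)\ge0 .
$$

For the potentials used here, exactly one of the two costs vanishes, almost surely. The zero-cost steps from $u$ form the *$\Phi$-line* from $u$. Such lines are geodesics, and they merge when they meet. Summing reduced costs gives

$$
\Phi(u)\ge T(u,p)+\Phi(p), \tag{2}
$$

with equality when $p$ is on the $\Phi$-line from $u$. For $\Phi=F$, the total cost of a line from $u$ is $F(u)$ minus its weight.

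We also assign costs to paths of faces. The step $e_\pm$ from the face $(x,t)$ costs $\kappa((x\pm1,t),\pm)$, which is the cost of pushing an adjacent line outwards. A *wall* is a path of faces from $o=(0,0)$ to level $L$. Let $k(\eta)$ be the cost of the wall $\eta$ for the potential $F$, and put $g=\min_\eta k(\eta)$.

One observation will be used twice. Suppose a path of faces $\eta$ passes from the left of a $\Phi$-line to its right. At that step $\eta$ moves by $e_+$, while the line moves by $e_-$ from $(\eta_t+1,t)$. Hence *crossing a $\Phi$-line has positive cost*. The same holds in the opposite direction.

**Lemma 1.**

(i) $\delta E_2=g+|F(-1,0)-F(1,0)|$.

(ii) Some wall of cost at most $g+V$ stays on one side of $\pi$.

(iii) Some wall of cost $g$ crosses $\pi$ at most $N+1$ times.

*Proof.* Given a wall $\eta$, start a line at $(1,0)$. Let it take the zero-cost step, unless it is at $\eta_t+1$ and the wall steps right, in which case it also steps right. This line stays right of $\eta$. Together with the mirror construction we get a disjoint pair of total cost at most $k(\eta)$.

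Conversely, given a disjoint pair $\gamma^-<\gamma^+$, we build a wall between them from level $L$ downwards. Suppose the face $(x,t+1)$ lies between the lines, and put $u=(x,t)$. This face can be entered from $(x-1,t)$ at cost $\kappa(u,+)$, or from $(x+1,t)$ at cost $\kappa(u,-)$.

- If $u\in\gamma^+$, then $\gamma^+$ steps right at $u$. We choose $(x-1,t)$, and the wall pays what $\gamma^+$ pays.
- If $u\in\gamma^-$, we make the mirror choice.
- Otherwise both faces lie between the lines, and we choose the step of zero cost.

The construction ends at $o$, and the wall costs no more than the pair.

Thus the least cost of a pair is $g$, so $E_2=g-F(-1,0)-F(1,0)$. This gives (i). The pair formed by $\pi$ and the best line avoiding it has cost $g+V$, which gives (ii).

For (iii), apply the construction to the joint ground state. A crossing of $\pi$ from left to right is a right step of positive cost with $u\in\pi$. Such a step is chosen only if $u\in\gamma^+$. Likewise, a crossing from right to left gives a site of $\pi\cap\gamma^-$. The two kinds of crossing alternate. ∎

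The wall problem is a one-line problem in different weights. For a potential $\Phi$ and a face $f=(x,t)$, set

$$
Y(f)=\min\{\Phi(x-1,t),\Phi(x+1,t)\}-\Phi(x,t+1),\qquad h(f)=\Phi(0,1)-\Phi(x,t+1).
$$

Put $b(x)=h(x,0)$ for even $x$, so that $b(0)=0$. Substitution shows that a step $f\to f'$ costs $h(f')-h(f)-Y(f')$. A path $\eta$ from $(x,0)$ to $f$ therefore costs

$$
h(f)-b(x)-Y(\eta), \tag{3}
$$

where $Y(\eta)$ is the sum of $Y$ over $\eta$ without its first face. Let $T^*$ denote the maximum of $Y(\eta)$ between two faces. Costs are non-negative and every face has an incoming step of zero cost, so

$$
h(f)=\max_x\,[\,b(x)+T^*((x,0),f)\,], \tag{4}
$$

and the maximizing path has zero cost. The passage from $\omega$ to $Y$ is the familiar first step of the multilayer growth construction [6]. It also underlies the duality between geodesics and competition interfaces [11].

We use five known results. In them $\lambda\ge1$, and

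$$
\mu(x,\tau)=\tau+\sqrt{\tau^2-x^2},\qquad 2\tau-\frac{x^2}{\tau}\le\mu(x,\tau)\le2\tau-\frac{x^2}{2\tau}.
$$

**(F1)** Let $u,u'$ range over two horizontal segments of length $\tau^{2/3}$ that are $\tau$ levels apart. With probability at least $1-Ce^{-c\lambda}$, all such pairs with transverse displacement $|x|\le0.95\tau$ obey $|T(u,u')-\mu(x,\tau)|\le\lambda\tau^{1/3}$. See [12] and Theorem 4.2 of [13].

**(F2)** A geodesic between given sites with $|x|\le\tau/2$ stays within $\lambda\tau^{2/3}$ of its chord with probability at least $1-Ce^{-c\lambda}$. See [14] and Proposition C.9 of [13].

**(F3)** For each slope $|s|\le1/2$ there is a potential $B^s$ on the whole lattice, the Busemann function. Its increments $B^s(x+2,t)-B^s(x,t)$ are non-decreasing in $s$ [15]. With probability at least $1-Ce^{-c\lambda}$, the first $r$ steps of the $B^s$-line from a given site stay within $\lambda r^{2/3}$ of the straight line of slope $s$ (Proposition 1.5 of [16]).

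**(F4)** For $\Phi=B^0$, the weights $Y(f)$ on levels $t\ge1$ are independent exponentials of mean one. They are independent of $b$, which is a two-sided random walk whose steps are differences of two independent exponentials of mean two. This is the Burke property (Theorem 4.2 of [15]).

**(F5)** For $0<s\le 1/2$, the difference $B^s-B^{-s}$ is constant along a given run of $n$ consecutive $e_+$ steps with probability at least $1-Cs\sqrt n$.

The last bound is obtained from Ref. [17] as in Ref. [18]. The two sequences of increments are the service and inter-departure times of a stationary M/M/1 queue whose rates differ by $O(s)$. They agree unless the server becomes idle. Idleness requires the initial sojourn time, an exponential variable of rate $O(s)$, to fall below the maximum of an independent $n$-step walk with drift $O(s)$. This has probability at most $Cs(\sqrt n+sn)$, which gives (F5).

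From now on $B=B^0$, and $Y,h,b,T^*$ refer to this potential. By (F4) and lattice symmetry, estimates for $T$ also hold for $T^*$. We need two routine consequences of the facts above.

**Lemma 2.** For a slab of height $\tau$ there is a variable $\xi\ge1$, depending only on the weights in the slab, with $P(\xi>\lambda)\le Ce^{-c\lambda}$ and the following property. For all entry and exit positions $x,y$,

$$
T\le2\tau-\frac{(y-x)^2}{3\tau}+\xi\nu,\qquad\text{and}\qquad |T-\mu(y-x,\tau)|\le\xi\nu\quad\text{if }|y-x|\le0.9\tau,
$$

where $\nu=\tau^{1/6}(\tau^{2/3}+|x|+|y|)^{1/4}$.

*Proof.* Cut both boundaries into segments of length $\tau^{2/3}$, indexed by $i,i'\in\mathbb Z$. Fix a pair of segments and an error $\lambda'\tau^{1/3}$. Displacements up to $0.9\tau$ are covered by (F1).

For a larger displacement, $T$ is at most the passage time across a lattice rectangle with sides $\tau$ and $\lceil\tau/20\rceil$. For large $\tau$ this rectangle has $\mu<1.5\tau$, whereas the claimed parabola is at least $5\tau/3$. By (F1) the bound fails with probability at most $Ce^{-c(\tau^{2/3}+\lambda')}$, which absorbs a sum over the endpoints in the two segments. Bounded $\tau$ only affects the constants.

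Now take $\lambda'=c\lambda(1+|i|+|i'|)^{1/4}$ and sum over $i,i'$. ∎

**Lemma 3** (compare [19]). Let $u$ be a site on level $0$, and let $1\le r\le L$. With probability at least $1-Ce^{-c\lambda}$, we have $F(u)\le2L+C\lambda^2L^{1/3}$, and the $F$-line from $u$ is displaced by at most $\lambda r^{2/3}$ up to level $r$.

*Proof.* Apply Lemma 2 to the slab of height $L+1$, measuring positions from $u$. It gives $F(u)\le2L+C\xi^2L^{1/3}$. Comparison with the vertical direction shows that the endpoint is displaced by at most $C\xi L^{2/3}$.

The bound on the displacement up to level $r$ is trivial if $\lambda\ge r^{1/3}$. Otherwise put $s=\lambda r^{-1/3}/2$. By (F3), with the required probability the $B^{\pm s}$-lines from $u$ are displaced by at most $\lambda r^{2/3}$ up to level $r$, and by at least $\lambda L^{2/3}/4$ in opposite directions at level $L$. When $C\xi<\lambda/4$ they enclose the $F$-line. ∎

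## IV. Results

**Theorem.** For all large $L$ the following hold.

(a) For $y\ge1$ and $L^{-1/3}\le\varepsilon\le1$,

$$
P\big(V+\delta E_2>yL^{1/3}\big)\le Ce^{-c\sqrt y}, \tag{5}
$$

$$
P\big(\min\{V,\delta E_2\}\le\varepsilon L^{1/3}\big)\le C\varepsilon^{c}. \tag{6}
$$

Consequently, for every $p>0$, the disorder averages of $V^p$ and $(\delta E_2)^p$ lie between two positive multiples of $L^{p/3}$. In particular $\theta_V=\theta_E=1/3$.

(b) The probability of a separable ground state obeys

$$
cL^{-2/3}\le P(V=0)\le CL^{-c}.
$$

(c) With probability at least $1-CL^{-c}$, we have $N\ge c\log L$.

### A. Cost of avoiding a frozen line

To prove (5), we construct a line that passes to the right of $\pi^-$ on every dyadic scale. Dyadic constructions of disjoint paths were also used in Ref. [8]. For $\lambda\ge1$ put

$$
t_i=\lceil2^{-i}L\rceil,\qquad d_i=\lambda\,2^{-7i/12}L^{2/3}.
$$

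Let $I$ be the first $i\ge0$ with $d_i\ge t_i/20$. Then $t_I\ge cL^{1/5}$, and for $i\le I$,

$$
d_i\ge c\lambda2^{i/12}t_i^{2/3},\qquad d_i^2/t_i\le\lambda^22^{-i/6}L^{1/3}. \tag{7}
$$

Suppose first that $I\ge1$. Choose sites $u_i$ on level $t_i$ within distance one of position $4d_i$. Our line steps right from $(1,0)$ until it reaches the position of $u_I$, and then zigzags up to $u_I$. This is possible because $d_I<t_I/10$. It then follows the geodesics $u_I\to u_{I-1}\to\dots\to u_0$, whose slopes are less than $1/2$.

By Lemma 3, (F1), (F2) and (7), the following hold for a given $i<I$ with probability at least $1-C\exp(-c\lambda2^{i/12})$:

- $\pi^-_t\le d_i$ for all $t\le t_i$;
- the geodesic $u_{i+1}\to u_i$ stays within $d_i$ of its chord;
- its weight is at least $2(t_i-t_{i+1})-Cd_i^2/t_i$.

Assume these for all $i<I$. The line $\pi^-$ cannot catch up with the initial straight run. It also misses the zigzag and the geodesics, because $4d_{i+1}-1>2d_i$.

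The part below level $t_I$ falls short of weight $2t_I$ by at most $2t_I\le800\,d_I^2/t_I$. Summing (7), the whole line has weight at least $2L-C\lambda^2L^{1/3}$. If $I=0$ this bound holds for every line, since then $2L\le800\lambda^2L^{1/3}$.

The mirror construction avoids $\pi^+$. Together with the bound on $F$ in Lemma 3, we obtain $E_1'-E_1\le C\lambda^2L^{1/3}$ with probability at least $1-Ce^{-c\lambda}$. This is (5).

### B. Reduction to the stationary medium

Fix $Q=64$. Scale $j\ge1$ has height $r_j=Q^{3j}$, width $\ell_j=Q^{2j}$ and energy unit $Q^j$. Put $r_0=\ell_0=0$.

Let $m$ be an integer with $m_0\le m\le c_0\log L$, and let $J$ be the largest index with $r_J\le8^{-m}L$. Here $m_0$ is a large constant, and $c_0$ is small enough that $J\ge4m$. Define

$$
R=r_J,\qquad W=2^m\ell_J,\qquad \Delta=Q^{J-2m}.
$$

Up to constant factors, $W$ equals $2^{-m}L^{2/3}$ and $W^2/R$ equals $2^mL^{1/3}$. The ratio $W/R$ is small. In the rest of the proof, "w.h.p." means with probability at least $1-Ce^{-cm}$.

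The next lemma is a form of local stationarity, and its argument is that of Refs. [18,20]. We include it because we need uniformity in $m$.

**Lemma 4.** W.h.p., $F$ and $B$ have the same reduced costs at all sites with $|x|\le3W$ and $0\le t\le R$.

*Proof.* Put $s=2^{m/4}L^{-1/3}$. Consider the lines of $F$, $B^s$ and $B^{-s}$ from the two sites $(\pm(5W+1),0)$. Note that $3sR\le W/2$ and $sL=2^{m/4}L^{2/3}$. By (F3) and Lemma 3, w.h.p.:

- all six lines are displaced by at most $W$ up to level $3R$;
- at level $L$, the $F$-lines lie in $[-sL/2,sL/2]$, the $B^s$-lines lie right of this interval, and the $B^{-s}$-lines lie left of it.

Let $\mathcal D=\{|x|\le4W,\ 0\le t\le R+1\}$. For each of the three potentials, the line from any site of $\mathcal D$ is enclosed by the two lines just considered.

Take neighbours $u$ and $u'=u+(2,0)$ in $\mathcal D$. The $B^s$-line from $u$ must meet the $F$-line from $u'$, at a site $p$ say. By (2),

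$$
F(u')-F(u)\le T(u',p)-T(u,p)\le B^s(u')-B^s(u).
$$

Symmetrically, the increment of $F$ is at least that of $B^{-s}$. By (F3) the increment of $B$ obeys the same two bounds.

The $B^{\pm s}$-lines from $\mathcal D$ all hit the run $S=\{(x,2R+1+x):|x|\le7W\}$. Hence for $u\in\mathcal D$,

$$
B^{\pm s}(u)=\max_{p\in S}\,[\,T(u,p)+B^{\pm s}(p)\,].
$$

By (F5), $B^s-B^{-s}$ is constant on $S$ with probability at least $1-C2^{-m/4}$. It is then constant on $\mathcal D$, so the horizontal increments of $F$ and $B$ agree there. These increments determine the reduced costs. ∎

Call a path of faces $\eta$ from $o$ to level $R$ *admissible* if $|\eta_R|\le2W$ and

$$
Y(\eta[0,t])\ge T^*(o,(\eta_t,t))-\Delta\qquad\text{for all }t\le R. \tag{8}
$$

This notion depends only on $Y$.

**Lemma 5.** W.h.p., $\pi^\pm$ coincide up to level $R$ with the $B$-lines from $(\pm1,0)$. Moreover, w.h.p. every wall with $k(\eta)\le g+\Delta$ is admissible up to level $R$, and its steps up to that level cost the same for $F$ and for $B$.

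*Proof.* The first statement follows from Lemmas 3 and 4.

By Lemma 1(i) and (5), w.h.p. $g+\Delta\le2^{m/2}L^{1/3}$. Let $\sigma^\pm$ be the $Y$-geodesics from $(\pm W,0)$ to $(\pm W,R)$. By (F2), w.h.p. they stay within $W/2$ of their chords. Then Lemma 4 applies to every path of faces between them.

Suppose that a wall $\eta$ first meets $\sigma^+\cup\sigma^-$ at a level $t\le R$, say on $\sigma^+$. By (3) and (4),

$$
k(\eta)\ge b(W)+Y(\sigma^+[0,t])-Y(\eta[0,t])\ge b(W)+T^*((W,0),(W,R))-T^*(o,(W,R)).
$$

The second inequality comes from appending $\sigma^+[t,R]$ to both paths.

The right side does not depend on $\eta$. We have $\mu(0,R)-\mu(W,R)\ge W^2/(2R)=4^mQ^J/2$. By (F1) and Chebyshev's inequality, $|b(W)|$ and the deviations of the two passage times from $\mu$ are w.h.p. at most $2^mQ^J$. Thus $k(\eta)\ge c2^mL^{1/3}>g+\Delta$.

A wall with $k(\eta)\le g+\Delta$ therefore stays between $\sigma^-$ and $\sigma^+$. So does the $Y$-geodesic from $o$ to $(\eta_t,t)$. Substituting this geodesic for $\eta[0,t]$ cannot lower the cost by more than $\Delta$. By (3), this is (8). ∎

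### C. Scales that force a crossing

We first control, on each scale, all the randomness except the left half of the walk $b$. Let $\xi_i$ be the variable of Lemma 2 for the weights $Y$ on the levels $r_{i-1}<t\le r_i$, and let

$$
\chi_i=Q^{-i}\max_{\ell_{i-1}\le x\le\ell_i}|b(x)-b(\ell_{i-1})|.
$$

By (F4), these variables are independent of one another and of $(b(x))_{x<0}$. They have uniform exponential tails, by Lemma 2 and Doob's inequality. Define

$$
\zeta_j=\sum_{i\ge1}2^{-|i-j|/2}(\xi_i+\chi_i),
$$

so that $\zeta_j\ge1$ and $\zeta_{j+i}\le2^{|i|/2}\zeta_j$.

We shall use the $m$ scales $\mathcal I=\{J-2m+1,\dots,J-m\}$. In the sum $\sum_{j\in\mathcal I}\zeta_j$, each $\xi_i+\chi_i$ has a coefficient of at most $6$, and the coefficients total at most $6m$. The exponential Chebyshev inequality gives a constant $K$ such that

$$
P\Big(\sum_{j\in\mathcal I}\zeta_j>Km/8\Big)\le e^{-m}. \tag{9}
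$$

Fix $j$, and write $\hat x=x/\ell_j$ and $\hat y=y/\ell_j$ for even $x,y$. We claim that

$$
T^*((x,0),(y,r_j))\le2r_j+Q^j\Big[-\tfrac14(\hat x-\hat y)^2+C\zeta_j^2\big(1+\min\{|\hat x|,|\hat y|\}\big)\Big], \tag{10}
$$

$$
T^*((x,0),(y,r_j))\ge2r_j-Q^j\Big[2(\hat x-\hat y)^2+\zeta_j(1+2|\hat x|+2|\hat y|)\Big]\quad\text{if }|x-y|\le r_j/2, \tag{11}
$$

$$
b(x)\le Q^{j+2}\zeta_j(1+\hat x)\quad\text{if }x\ge0. \tag{12}
$$

For (10), let the path have position $x_i$ at level $r_i$. Put $D=\sum_{i\le j}|x_i-x_{i-1}|/\ell_j$ and $A=\min\{|\hat x|,|\hat y|\}$, so that $|x_i|\le(A+D)\ell_j$. Apply Lemma 2 in each slab. By Cauchy–Schwarz the quadratic losses add up to at least $Q^jD^2/3$. The errors add up to at most

$$
\sum_{i\le j}\xi_iQ^{(i+j)/2}(1+2A+2D)^{1/4}\le Q^j\zeta_j(1+2A+2D).
$$

Now use $2\zeta_jD\le D^2/12+12\zeta_j^2$ and $D\ge|\hat x-\hat y|$.

For (11), force the path through the faces $(x,r_i)$, $i<j$, and use the same error sum.

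For (12), take the least $n\ge j$ with $x\le\ell_n$. Then $b(x)\le\sum_{i\le n}\chi_iQ^i\le Q^j\zeta_jQ^{2(n-j)}$, and $Q^{2(n-j)}\le Q^2(1+\hat x)$.

**Lemma 6.** Every admissible path satisfies $|\eta_{r_j}|\le C\zeta_j\ell_j$ for all $j\in\mathcal I$.

*Proof.* Put $X_j=|\eta_{r_j}|/\ell_j$. We show that

$$
X_j\le\tfrac12X_{j+1}+C\zeta_j\qquad(J-2m<j<J). \tag{13}
$$

Write $x=\eta_{r_j}$ and $z=\eta_{r_{j+1}}$. If $|z|>r_{j+1}/2$, then $X_j\le Q^j\le2X_{j+1}/Q$ and (13) holds.

Otherwise use (8) to compare $\eta$ with the best path to $(z,r_{j+1})$ through $(0,r_j)$. Below level $r_j$ apply (10) and (11). Above it apply the two-sided bound of Lemma 2, with $\tau=r_{j+1}-r_j$. Concavity of $\mu$ gives

$$
\mu(z-x,\tau)-\mu(z,\tau)\le\frac{2|x||z|}{r_{j+1}}=2Q^{j-1}X_jX_{j+1}.
$$

Dividing by $Q^j\ge\Delta$, we find

$$
\frac{X_j^2}{4}\le C\zeta_j^2+\frac{2X_jX_{j+1}}{Q}+C\zeta_j(X_j+X_{j+1})\le C'\zeta_j^2+\frac{X_j^2+X_{j+1}^2}{32}.
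$$

This implies (13). Iterating from $X_J\le2^{m+1}$ gives, for $j\in\mathcal I$,

$$
X_j\le2+C\sum_{i\ge0}2^{-i}\zeta_{j+i}\le C'\zeta_j.\qquad∎
$$

Thus the position of the wall is bounded without reference to the left half of $b$. A large value of that half can now move the one-line ground state past the wall.

**Lemma 7.** There is a constant $H$ with the following property. Suppose that $j\in\mathcal I$ and

$$
\zeta_j\le K,\qquad b(-\ell_j)>HQ^j. \tag{14}
$$

Then at level $r_j$ every admissible path lies left of both $B$-lines from $(\pm1,0)$, and its $B$-cost up to that level exceeds $\Delta$.

*Proof.* Let $f=(y,r_j)$ be the face visited by the path. By Lemma 6, $|\hat y|\le CK$. By (10) and (12), there is a constant $C_K$ such that

$$
\max_{x\ge0}\,[\,b(x)+T^*((x,0),f)\,]\le2r_j+C_KQ^j.
$$

Since $j>2m_0$ is large, (11) applies with $x=-\ell_j$. After enlarging $C_K$ it gives

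$$
b(-\ell_j)+T^*((-\ell_j,0),f)\ge2r_j+(H-C_K)Q^j.
$$

Take $H=2C_K+1$. The maximum in (4) is then attained at some $x\le-2$. So $f$ is reached by a path of zero cost that starts left of both $B$-lines. Such a path cannot cross either of them.

The two displays also give $h(f)\ge T^*(o,f)+Q^j$. By (3), every path from $o$ to $f$ costs at least $Q^j>\Delta$. ∎

Call $j$ a *left scale* if (14) holds. Define *right scales* by reflection. At a right scale every admissible path lies right of both $B$-lines.

**Lemma 8.** There is $c_1>0$ such that any fixed set $G\subset\mathcal I$ with $|G|\ge m/4$ contains a left scale with probability at least $1-Ce^{-c_1m}$. The same holds for right scales.

*Proof.* Outside the event in (9), at least $m/8$ scales of $G$ have $\zeta_j\le K$. Condition on $Y$ and on $(b(x))_{x\ge0}$. This fixes these scales and leaves the law of $(b(x))_{x<0}$ unchanged.

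Select $n=\lfloor m/(8q)\rfloor$ of these scales, $j_1<\dots<j_n$, at mutual distance at least $q$. The constant $q$ is chosen below. With $j_0=0$, write

$$
Q^{-j_i}b(-\ell_{j_i})=Z_i+U_i,\qquad U_i=Q^{-j_i}b(-\ell_{j_{i-1}}).
$$

The $Z_i$ are independent and have uniform exponential tails. By the central limit theorem, $P(Z_i>H+1)\ge p_0$ for a constant $p_0>0$ that does not depend on $q$. Hence, with probability at least $1-2e^{-cn}$, at least $p_0n/2$ of the $Z_i$ exceed $H+1$, and $\sum_i|Z_i|\le C_0n$. The constant $C_0$ does not depend on $q$ either.

Since $U_i=\sum_{i'<i}Q^{j_{i'}-j_i}Z_{i'}$, on this event

$$
\sum_i|U_i|\le2Q^{-q}C_0n.
$$

Choose $q$ so that $2Q^{-q}C_0<p_0/2$. Then some $i$ has $Z_i>H+1$ and $|U_i|<1$, and $j_i$ is a left scale. ∎

### D. Non-separability

By Lemma 8, w.h.p. $\mathcal I$ contains both a left and a right scale. By Lemmas 5 and 7, every wall of cost at most $g+\Delta$ then visits both sides of $\pi$. Lemma 1(ii) forces $V>\Delta$. Applying Lemmas 5 and 7 to an optimal wall also gives $\delta E_2\ge g>\Delta$. Thus

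$$
P\big(\min\{V,\delta E_2\}\le\Delta\big)\le Ce^{-cm},\qquad \Delta\ge Q^{-1}(2Q^2)^{-m}L^{1/3}.
$$

Take $m=\lfloor c'\log(1/\varepsilon)\rfloor$ with $c'$ small. This proves (6); the range $m<m_0$ is covered by enlarging $C$. The moment bounds follow from (5) and (6), which completes part (a). The choice $\varepsilon=L^{-1/3}$ gives the upper bound in (b).

For the lower bound in (b) we use the geometric picture of neighbouring trees [4,5]. By Lemma 3 there is an odd $M\le CL^{2/3}$ such that the $F$-lines from $(\pm M,0)$ have different endpoints with probability at least $1/2$. In that case one of the $M$ pairs of neighbouring sites between them has disjoint $F$-lines. By translation invariance, $\pi^-$ and $\pi^+$ are disjoint with probability at least $1/(2M)$. When they are disjoint, $V=0$.

For (c), take $m=\lfloor c_0\log L\rfloor$ and select in $\mathcal I$ a family of $\lfloor m/a\rfloor$ disjoint blocks of $a$ consecutive scales. Any third of these blocks contains at least $m/4$ scales. By Lemma 8 and a union bound, the probability that a third of the blocks contain no left scale is at most $C2^{m/a}e^{-c_1m}$. For a large constant $a$ this is at most $CL^{-c}$. The same holds for right scales.

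With probability at least $1-CL^{-c}$, therefore, the conclusions of Lemma 5 hold and a third of the blocks contain scales of both kinds. Every optimal wall crosses $\pi$ within each such block. Lemma 1(iii) gives $N\ge c\log L$, and the theorem is proved. ∎

## V. Conclusions

For exponential disorder in two dimensions, the ground state of two adjacent hard-core lines is non-separable outside a polynomially small fraction of the samples. The successive construction loses an energy of order $L^{1/3}$, and by (6) no limiting distribution of $V/L^{1/3}$ has an atom at zero. This proves, in a solvable model, the non-separability observed in Ref. [5].

The effective interaction does not have an exponent of its own in this model. Its exponent is the one-line value $1/3$. The accompanying value $\theta_E=1/3$ agrees with Tang's numerics [4] and with exact results for jointly optimal lines [6,7]; the new statements are those about $V$, separability and $N$.

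The simulations of Ref. [5] used uniform and binary bond disorder and allowed undirected lines. Carrying our result over to those models, and so reading $0.39$ as a finite-size value, relies on universality and is not proved here. We have also not shown that $P(V=0)$ has a single decay exponent, nor computed one to compare with the measured $0.15$. In three dimensions a path no longer separates two lines, so the wall construction does not apply and the problem remains open.
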